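\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\cA}{\mathcal A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nT}[1]{\|#1\|_{\mathbb T}}

\title{The Erd\H{o}s--McKay problem for hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and McKay conjectured, and Kwan, Sah, Sauermann and Sawhney proved, that an $n$-vertex Ramsey graph has induced subgraphs of every size up to $\Omega(n^2)$. We determine the uniformities in which this phenomenon persists. A $3$-uniform hypergraph on $n$ vertices with no complete or empty tripartite subgraph with parts of order $C\sqrt{\log n}$ has induced subgraphs of every size up to $\Omega_C(n^3)$. For $k\ge4$ the corresponding statement fails even for random $k$-uniform hypergraphs. We also show that Ramsey graphs have induced subgraphs with any prescribed number of triangles up to $\Omega(n^3)$.
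\end{abstract}

\section{Introduction}

Given a $k$-uniform hypergraph (or $k$-graph) $H$, write $e(U)$ for the number of edges inside a vertex set $U$, and let
\[
\Phi(H):=\{e(U):U\subset V(H)\}
\]
be the set of sizes of its induced subgraphs. An $n$-vertex graph is \emph{$C$-Ramsey} if it has no clique or independent set of order $C\log n$. Such graphs share many features with random graphs: their density is bounded away from $0$ and $1$ \cite{ESz}, and they contain all small graphs as induced subgraphs \cite{PR}.

Erd\H{o}s and McKay \cite{Erd92} conjectured that $\Phi(G)\supset\{0,\dots,\Omega_C(n^2)\}$ for every $C$-Ramsey graph $G$. Calkin, Frieze and McKay \cite{CFM} verified this for random graphs, and Alon, Krivelevich and Sudakov \cite{AKS} obtained an interval of length $n^{\Omega_C(1)}$. Improving on Narayanan, Sahasrabudhe and Tomon \cite{NST}, Kwan and Sudakov \cite{KS} showed that $|\Phi(G)|=\Omega_C(n^2)$. Long and Ploscaru \cite{LP} then proved the bipartite version of the conjecture, and Kwan, Sah, Sauermann and Sawhney \cite{KSSS} proved the conjecture itself, reaching every size up to $(1-o(1))e(G)$.

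Much less is known for hypergraphs. The closest work concerns the sizes spanned by a fixed number $m$ of vertices \cite{ABGMW,AGS}. In particular, Arnold, Gishboliner and Sudakov \cite{AGS} found $\Omega(m^3)$ such sizes in every $3$-graph without polynomially large homogeneous sets. We know of no earlier result giving long intervals in $\Phi(H)$.

Our aim is to settle the Erd\H{o}s--McKay problem in every uniformity. As in \cite{LP}, we use the partite form of the Ramsey property. By a theorem of Erd\H{o}s \cite{Erd64}, every $3$-graph has a complete or empty tripartite subgraph with parts of order $\Omega(\sqrt{\log n})$, and random $3$-graphs show that this is optimal.

\begin{dfn}
An $n$-vertex $3$-graph is \emph{$C$-Ramsey} if there are no disjoint sets $A_1,A_2,A_3$, each of size at least $C\sqrt{\log n}$, such that all or none of the triples in $A_1\times A_2\times A_3$ are edges.
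\end{dfn}

\begin{thm}\label{thm:ramsey}
For every $C>0$ there is $\alpha>0$ such that every $C$-Ramsey $3$-graph $H$ on $n$ vertices satisfies $\{0,\dots,\alpha n^3\}\subset\Phi(H)$.
\end{thm}

Apart from boundedly many sizes, a far weaker hypothesis is enough. Call an $n$-vertex $3$-graph \emph{$(\eps,\delta)$-balanced} if $\eps\binom{|U|}3\le e(U)\le(1-\eps)\binom{|U|}3$ whenever $|U|\ge\delta n$. The following is our main result.

\begin{thm}\label{thm:main}
For every $\eps>0$ there are $\delta,\alpha,x_0>0$ such that every $(\eps,\delta)$-balanced $3$-graph $H$ on $n$ vertices satisfies $\{x_0,\dots,\alpha n^3\}\subset\Phi(H)$.
\end{thm}

This also gives new information about Ramsey graphs.

\begin{cor}\label{cor:triangles}
For every $C>0$ there is $\alpha>0$ such that, for each integer $0\le x\le\alpha n^3$, every $C$-Ramsey graph on $n$ vertices has an induced subgraph with exactly $x$ triangles.
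\end{cor}

Neither the uniformity nor the ends of the interval in Theorem \ref{thm:main} can be relaxed.

\begin{prop}\label{prop:sharp}
Let $H_k$ be the random $k$-graph on $n$ vertices with edge probability $1/2$.
\begin{enumerate}[(i)]
\item For $k\ge4$, with high probability $|\Phi(H_k)|=O(n^{(k+3)/2})=o(n^k)$.
\item With high probability $\Phi(H_3)$ omits an integer in $[0,0.9e(H_3)]$.
\item For every $\delta>0$ there are arbitrarily large $(1/5,\delta)$-balanced $3$-graphs $H$ with $11\notin\Phi(H)$.
\end{enumerate}
\end{prop}

Uniformity three is critical. In a random $k$-graph one extra vertex adds about $m^{k-1}$ edges to an $m$-set, while the edge counts of the $m$-sets only range over an interval of length about $m^{(k+1)/2}\sqrt{\log(n/m)}$. For $k=3$ the powers of $m$ agree. Theorem \ref{thm:main} therefore rests on the factor $\sqrt{\log(n/m)}$, which is merely a large constant when $m$ is linear in $n$, and we cannot afford any logarithmic loss in the range of edge counts.

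The proof constructs a random set whose edge count equals $x$ with positive probability, and evaluates this probability by the circle method. A uniformly random set is only guaranteed to give smoothness up to scale about $n^{3/2}$. We go beyond this by switching whole sets of vertices on and off, aligned with the trilinear form of $H$. If some weighted codegree matrix robustly has high rank, then we obtain smoothness beyond scale $n^2$ and can approach $x$ by adding vertices a few at a time. If not, then $H$ is quasirandom on a set of linear size, and a sharp discrepancy estimate bridges the gaps. Robust rank and buckets of similar vertices are also central in \cite{KSSS}, and treating modular obstructions with a few special vertices is an idea from \cite{LP}.

\medskip
\noindent\textbf{Notation.} Let $V=V(H)$, and let $h(u,v,w)$ be $1$ if $\{u,v,w\}$ is an edge and $0$ otherwise. We identify vertices and vertex sets with their indicator vectors in $\bR^V$, and extend every function $g$ on $V^3$ to a trilinear form. Thus $e(U)=h(U,U,U)/6$. We write $g(a)$ for the matrix $g(a,\cdot,\cdot)$. For a matrix $A$, let $s_1(A)\ge s_2(A)\ge\cdots$ be its singular values, and let $\dist_K(A)=(\sum_{i>K}s_i(A)^2)^{1/2}$ be its distance in the Frobenius norm $\|\cdot\|_F$ from the matrices of rank at most $K$.

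We put $\chi(\theta)=e^{2\pi i\theta}$ and write $\nT\theta$ for the distance from $\theta$ to $\mathbb Z$. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$. Logarithms are natural, $n$ is large, and rounding is ignored where it is harmless. Implicit constants may depend on all fixed parameters unless we say otherwise.

\section{Collected tools}

We often use that a subset of size at least $\lambda n$ in an $(\eps,\delta)$-balanced $3$-graph induces an $(\eps,\delta/\lambda)$-balanced $3$-graph.

\subsection{Density control}

\begin{lem}\label{lem:ramsey}
For every $C>0$ there is $\eps>0$ such that, for each $\delta>0$, all sufficiently large $C$-Ramsey $3$-graphs are $(\eps,\delta)$-balanced.
\end{lem}

\begin{proof}
Let $t=\lceil C\sqrt{\log n}\rceil$ and choose $\eps=\eps(C)$ so that $(1-\eps)^{t^2}\ge n^{-1/2}$. By symmetry, suppose that a set of size at least $\delta n$ has density above $1-\eps$. It contains disjoint sets $A_1,A_2,A_3$ of size $\Omega(n)$ with tripartite density at least $1-\eps$. Choose $u_1,\dots,u_t\in A_1$ and $v_1,\dots,v_t\in A_2$ independently at random. By convexity, the expected proportion of $w\in A_3$ with $h(u_i,v_j,w)=1$ for all $i,j$ is at least $(1-\eps)^{t^2}$. A vertex is repeated with probability $O(t^2/n)$. So some choice of distinct vertices leaves $\Omega(\sqrt n)\ge t$ such $w$, a contradiction.
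\end{proof}

The next lemma is a standard sampling result (compare \cite{AVKK}). We include a proof by the method of Goldreich, Goldwasser and Ron \cite{GGR}.

\begin{lem}\label{lem:sample}
Given $\eps,\delta>0$ there is $q_0$ such that, if $H$ is $(\eps,\delta)$-balanced and $q_0\le q\le n$, then a uniformly random $q$-set $U_0$ induces an $(\eps/2,2\delta)$-balanced $3$-graph with probability at least $1/2$.
\end{lem}

\begin{proof}
Let $f=3\eps/4-h$ on triples of distinct vertices and $f=0$ elsewhere, and put $\Psi(A)=|A|^{-3}\max_{U\subset A}f(U,U,U)$. Then $\Psi(V)\le\frac34\eps\delta^3$. If $U_0$ has a subset of size at least $2\delta q$ and density below $\eps/2$, then $\Psi(U_0)\ge\frac32\eps\delta^3$. As the complement is treated in the same way, it suffices to show for fixed $\eta>0$ that $\Psi(U_0)\le\Psi(V)+\eta$ with probability at least $3/4$.

Let $k,t$ be large in terms of $\eta$. Order $U_0$ randomly, split it into equal consecutive blocks $U_1,\dots,U_k$, and let $U$ attain $\Psi(U_0)$. For $i=1,\dots,k$, choose $t$ random pairs $(y_s,z_s)\in U_0^2$, set
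\[
A_i=\Big\{v\in V:\sum_{s}f(v,y_s,z_s)\mathbf 1[y_s,z_s\in U]>0\Big\},
\]
and replace $U\cap U_i$ by $A_i\cap U_i$. The sum divided by $t$ estimates $f(v,U,U)/q^2$ with mean error at most $t^{-1/2}$. So for some choice of pairs this step lowers $f(U,U,U)/q^3$ by $O(t^{-1/2}k^{-1}+k^{-2})$. The total loss is at most $\eta/2$.

The final set is $\bigcup_i(A_i\cap U_i)$, and $A_1,\dots,A_k$ are determined by $2tk$ positions, the vertices in them, and $2tk$ bits. Fix the positions and bits, and condition on these vertices. By Azuma's inequality, except with probability $e^{-\Omega(q)}$, the final value of $f(U,U,U)/q^3$ is within $\eta/2$ of $f(p,p,p)/n^3$, where $p=\frac1k\sum_iA_i$. The latter is at most $\Psi(V)$ by multilinearity. A union bound over the $(2q)^{2tk}$ choices finishes the proof.
\end{proof}

\subsection{Switches and frames}

A \emph{switch} is an ordered pair $(u,u')$ of distinct vertices, identified with the vector $u-u'$. Vertices $u,u'$ are \emph{twins over} a set $S$ not containing them if $h(u,y,z)=h(u',y,z)$ for all $y,z\in S$. This divides $V\setminus S$ into at most $2^{\binom{|S|}2}$ classes.

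\begin{lem}\label{lem:local}
Every sufficiently large $(\eps,2^{-12})$-balanced $3$-graph contains
\begin{enumerate}[(i)]
\item disjoint switches $\bx,\by,\bz$ with $h(\bx,\by,\bz)\ne0$;
\item disjoint switches $\bx,\by$ and five further vertices $w$ with $h(\bx,\by,w)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose (i) fails. Fix vertices $a_1,\dots,a_5$ and let $A$ be a largest class of twins over them. Expanding $h(a_i-a_3,u-a_4,v-a_5)=0$ shows that, for $i=1,2$, the difference $h(a_i,u,v)-h(a_3,u,v)$ is constant on pairs in $A$. Let $G$ be the link graph of $a_3$ on $A$. Expanding $h(u-a_1,v-a_2,w-a_3)=0$ now shows that $h(u,v,w)$ equals the number of edges of $G$ in $\{u,v,w\}$, up to an additive constant. This number thus takes at most two consecutive values, one of which is $0$ or $3$ by Ramsey's theorem. Hence $G$ or its complement is a matching, and half of $A$ is homogeneous in $H$, a contradiction.

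Suppose (ii) fails. As $|h(\bx,\by,w)|\le2$, this number is odd for at most eight further vertices $w$, for any disjoint $\bx,\by$. By averaging there are $a_1,a_2,a_3$ such that
\[
h(u-a_1,v-a_2,w),\qquad h(u-a_1,w-a_3,a_2),\qquad h(v-a_2,w-a_3,a_1)
\]
are all even for all but $O(n^2)$ triples $(u,v,w)$. These three congruences determine $h(u,v,w)$ from the classes of $u,v,w$ over $\{a_1,a_2,a_3\}$. So the largest class has density $o(1)$ or $1-o(1)$, a contradiction.
\end{proof}

\begin{lem}\label{lem:modules}
Given $\eps$ and $J$ there is $\delta>0$ such that every sufficiently large $(\eps,\delta)$-balanced $3$-graph contains disjoint sets $S_1,\dots,S_J$ of size at most $15$ with the following properties. Each $S_i$ contains both configurations of Lemma \ref{lem:local}, and all vertices of $S_i$ are twins over $\bigcup_{j\ne i}S_j$.
\end{lem}

\begin{proof}
For $i=1,\dots,J$ in turn, put $\delta_i=2^{-12-(q_1+\dots+q_{i-1}+15J)^2}$ and choose $q_i$ large in terms of $\eps$ and $\delta_i$. If $\delta\le\delta_J/4$, then Lemma \ref{lem:sample} gives disjoint sets $A_i$ of size $q_i$ which induce $(\eps/2,\delta_i)$-balanced $3$-graphs. Now take $i=J,\dots,1$. The largest class of twins in $A_i$ over $A_1\cup\dots\cup A_{i-1}\cup S_{i+1}\cup\dots\cup S_J$ is $(\eps/2,2^{-12})$-balanced, and we choose $S_i$ inside it by Lemma \ref{lem:local}.
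\end{proof}

Three $J$-tuples of switches $(\bx_i)$, $(\by_i)$, $(\bz_i)$ form a \emph{diagonal triple} if $h(\bx_i,\by_j,\bz_l)\ne0$ exactly when $i=j=l$. A \emph{$(J,N)$-frame} consists of three lists, each of $N$ $J$-tuples of switches, with all $3JN$ switches disjoint, such that $\Omega(N^3)$ of the $N^3$ triples are diagonal.

\begin{lem}\label{lem:frame}
Given $\eps$ and $J$ there is $\delta>0$ such that every sufficiently large $(\eps,\delta)$-balanced $3$-graph contains a $(J,N)$-frame for every $N\le n/6J$.
\end{lem}

\begin{proof}
Configuration (i) in the sets $S_1,\dots,S_J$ of Lemma \ref{lem:modules} gives a diagonal triple: if $i,j,l$ are not all equal then one of them occurs only once, and the corresponding switch consists of twins. By Lemma \ref{lem:sample}, a random set of some bounded size contains a diagonal triple with probability at least $1/2$. So a random sequence of $6J$ distinct vertices forms one with probability $\Omega(1)$. Choose the lists at random and average.
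\end{proof}

\subsection{High rank and quasirandomness}

Fix $K=10^6$ and $\zeta=10^{-12}$.

\begin{lem}\label{lem:dichotomy}
There are absolute constants $0<\gamma<\zeta$ and $0<c\le\gamma/20$, and for each $\eps>0$ a constant $\delta_1>0$, such that every sufficiently large $(\eps,\delta_1)$-balanced $3$-graph satisfies one of the following.
\begin{enumerate}[(A)]
\item There is $p\in[1/2,1]^V$ with $\dist_K(h(p))\ge n^{2-3\zeta}/8$.
\item There is a set $V_1$ of size at least $\delta_1n$, partitioned into \emph{buckets} of size $n^{1-\gamma/10}$, and a decomposition $h=F+g$ on $V_1^3$ into symmetric functions, such that
\begin{enumerate}[({B}1)]
\item $\eps/2\le F\le1-\eps/2$;
\item $|F(u-u',v,w)|\le n^{-c}$ for all vertices $u,u',v,w$ with $u,u'$ in the same bucket;
\item $\|g(a)\|_F\le n^{3/2-\gamma}\|a\|_2$ for all $a\in\bR^{V_1}$.
\end{enumerate}
\end{enumerate}
\end{lem}

\begin{proof}
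Put $A(a)=n^{-3/2}h(a)$, so that $\|A(a)\|_F\le1$ for unit vectors $a$. Suppose first that $\dist_{2K}(A(a))\ge n^{-\zeta}$ for some unit vector $a$. Deleting the entries of $a$ of absolute value above $n^{-1/2+2\zeta}$ changes $A(a)$ by at most $n^{-2\zeta}$ in Frobenius norm. After rescaling we get $p'\in[-1,1]^V$ with $\dist_{2K}(h(p'))\ge n^{2-3\zeta}/2$. Write $p'=2(p_1-p_2)$ with $p_1,p_2\in[1/2,1]^V$. One of these vectors satisfies (A).

We may therefore assume that $\dist_{2K}(A(a))<n^{-\zeta}$ for all unit vectors $a$. Let $\gamma_k=10^{k-2K-1}\zeta$ and $\gamma=\gamma_0$. Let $k\le 2K$ be maximal such that $s_k(A(a_0))\ge n^{-\gamma_k}$ for some unit vector $a_0$, with $k=0$ if there is none. Let $v_1,\dots,v_k$ be orthonormal eigenvectors of $A(a_0)$ for its $k$ largest singular values, and let $\Pi_0$ be the projection onto their orthogonal complement. We claim that
\begin{equation}\label{eq:corner}
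\|\Pi_0A(a)\Pi_0\|_F=O(n^{-2\gamma})\quad\text{for all unit vectors }a.
\end{equation}
By our assumption on $\dist_{2K}$ it suffices to bound the operator norm, which is immediate if $k=0$. Otherwise write $M=A(a_0)+n^{-3\gamma_k}A(a)$ in block form with respect to the span of the $v_i$ and its complement. Then $\|M_{11}^{-1}\|_\op\le2n^{\gamma_k}$ and $\|M_{12}\|_\op\le n^{-3\gamma_k}$, while $s_{k+1}(M)\le2n^{-10\gamma_k}$ by maximality. Block elimination shows that $M_{22}-M_{21}M_{11}^{-1}M_{12}$ has operator norm $O(n^{-10\gamma_k})$, so $\|M_{22}\|_\op=O(n^{-5\gamma_k})$. Since $\|\Pi_0A(a_0)\Pi_0\|_\op\le n^{-10\gamma_k}$, we obtain \eqref{eq:corner}.

Let $\Pi'$ be the projection onto the span of all the vectors $v_i$ and $h(v_i)v_j$. Its rank is at most $K'=2K+4K^2$. Put $\Pi=I-\Pi'$. By symmetry of $h$ we have $\Pi A(a)v_i=\Pi A(v_i)a=\Pi A(v_i)\Pi_0a$, so \eqref{eq:corner} gives $\|\Pi A(a)\|_F=O(n^{-2\gamma})$. Define $F(a,a',a'')=h(\Pi'a,\Pi'a',\Pi'a'')$ and $g=h-F$. Then
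\[
g(a)=\Pi h(a)+\Pi'h(a)\Pi+\Pi'h(\Pi a)\Pi'.
\]
Each term has Frobenius norm $O(n^{3/2-2\gamma})$; for the last, note that $|h(\Pi a,v,v')|\le\|\Pi h(v)\|_F$ for unit vectors $v,v'$. This gives (B3).

Choose a basis of the range of $\Pi'$ which is orthonormal for the uniform probability measure on $V$, and let $\phi(u)$ be the vector of its values at $u$. Then $F(u,v,w)$ is a trilinear form in $\phi(u),\phi(v),\phi(w)$ whose coefficients have sum of squares at most $1$. At least half of the vertices have $\|\phi(u)\|_2^2\le2K'$. Among these there are $2\delta_1n$ whose images under $\phi$ have diameter at most $\eps/24K'$, for some $\delta_1=\delta_1(\eps)$. On triples of these vertices $F$ varies by at most $\eps/4$.

Let $c=\gamma/20K'$. Divide these vertices into $O(n^{\gamma/20})$ sets whose images have diameter at most $n^{-c}/2K'$, cut these into buckets, and discard the $o(n)$ vertices left over. This defines $V_1$ and gives (B2). By (B3) the mean of $g$ on $V_1^3$ is $o(1)$, so (B1) follows because $H$ is balanced.
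\end{proof}

\subsection{Probabilistic tools}

We use the inequalities of Chebyshev, Chernoff--Hoeffding, Azuma and Paley--Zygmund without comment. By the Berry--Esseen theorem, the distribution function of a sum of independent centred variables bounded by $B$, with total variance $\sigma^2$, is within $O(B/\sigma)$ of the Gaussian one. We also need the following results of Tropp \cite{Tropp} and Talagrand \cite[Chapter 5]{Tal}.

\begin{thm}\label{thm:cited}
Let $\xi=(\xi_i)$ be a vector of independent uniform signs.
\begin{enumerate}[(i)]
\item If the $A_i$ are symmetric $n\times n$ matrices with $\|\sum A_i^2\|_\op\le v$, then $\bP(\|\sum\xi_iA_i\|_\op\ge t)\le2ne^{-t^2/2v}$.
\item If $w_1,\dots,w_b$ are vectors with $\|w_i-w_j\|_2\ge a$ for $i\ne j$ and $\|w_i\|_\infty\le a'$, then $\bE\max_i\langle\xi,w_i\rangle\ge c_0\min\{a\sqrt{\log b},a^2/a'\}$, where $c_0>0$ is absolute.
\end{enumerate}
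\end{thm}

The next lemma iterates an averaging argument of Hal\'asz \cite{Hal}.

\begin{lem}\label{lem:halasz}
Let $d\in\{2,3\}$. For $i\in[d]$ let $\xi^i_1,\dots,\xi^i_N$ be copies of a symmetric random vector $\xi^i$, all independent. Let $f=\sum_{a\in[N]^d}f_a(\xi^1_{a_1},\dots,\xi^d_{a_d})$, where each $f_a$ is a real multilinear form. If $G\subset[N]^d$ has size at least $\rho N^d$ and $2\le k\le\rho N/4$ is even, then
\[
|\bE\chi(f)|\le\max_{a\in G}\bE\chi\big(f_a(\bar\xi^1,\dots,\bar\xi^d)\big),
\]
where the $\bar\xi^i$ are independent and $\bar\xi^i$ is a sum of $k$ independent copies of $\xi^i$.
\end{lem}

\begin{proof}
There is a set $I$ of $k$ values of $a_d$ whose slices of $G$ have density at least $\rho/2$. Given the other variables, the expectation over the $\xi^d_j$ is a product $\prod_j\varphi_j$ with $\varphi_j\in[-1,1]$. By the AM--GM inequality its absolute value is at most $\frac1k\sum_{j\in I}\varphi_j^k$. Now $\varphi_j^k$ is the conditional expectation of $\chi(f')$, where $f'$ consists of the terms with $a_d=j$, with $\xi^d_j$ replaced by $\bar\xi^d$. Fix the $j\in I$ maximising $\bE\varphi_j^k$, and repeat with the remaining coordinates. At least $\rho N/4$ values are available at each step.
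\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Throughout, $0<\kappa\le10^{-3}$ is an absolute constant, $Q=4n^\kappa$, and $J$ is large in terms of $\kappa$. We take $\kappa=10^{-3}$ in case (A) of Lemma \ref{lem:dichotomy} and $\kappa=c/1000$ in case (B).

\subsection{Hitting a value exactly}

For an integer $y$ let $\fS(y)=\sum_{a/q}\chi(ay/q)$, where the sum is over reduced fractions in $[0,1)$ with $q\le Q$. Note that $|\fS|\le Q^2$.

\begin{lem}\label{lem:fourier}
Let $x\in\mathbb Z$ and $\max\{\Delta,5Q^2\}\le\ell\le L\le n^3$. Let $T_j,T_j^0$, for $0\le j\le j_*\le n$, be integer-valued random variables such that
\begin{enumerate}[({F}1)]
\item $\bP(|T_j-T_j^0|>\Delta)\le n^{-10}$;
\item $|\bE\chi(\theta T_j)|\le n^{-10}$, unless $\nT{q\theta}\le1/L$ for some $q\in[Q]$;
\item $\bE[\fS(T_j-x)\mid T_j^0]\ge\Omega(1)$;
\item $\sum_j\bP(T_j^0\in I)\le A_+$ for every interval $I$ of length $L$;
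\item $\sum_j\bP(|T_j^0-x|\le\ell)\ge A_-\ge1/n$.
\end{enumerate}
If $Q^2\big((\ell/L)^3+\Delta/\ell\big)=o(A_-/A_+)$, then $\bP(T_j=x)>0$ for some $j$.
\end{lem}

\begin{proof}
Fix an even Schwartz function $w\ge0$, positive on $[-1,1]$, with $\hat w(0)=1$ and $\hat w$ supported in $[-1,1]$. Fix a smooth $\psi:\bR\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Define a function $m$ on $\bR/\mathbb Z$ by
\[
m(a/q+\beta)=\hat w(\ell\beta)+\psi(L\beta)\big(1-\hat w(\ell\beta)\big)\qquad(q\le Q,\ |\beta|\le2/\ell),
\]
and by $m=0$ off these disjoint arcs. It is bounded, and equals $1$ wherever the estimate in (F2) may fail. Fourier inversion therefore gives
\[
\sum_j\bP(T_j=x)=\sum_j\bE\Big[\fS(T_j-x)\Big(\frac1\ell w\Big(\frac{T_j-x}\ell\Big)+k(T_j-x)\Big)\Big]+O(n^{-9}),
\]
where $k(y)=\int\psi(L\beta)(1-\hat w(\ell\beta))\chi(\beta y)\,d\beta$.

As $\hat w$ is even, the function $u\mapsto\psi(u)(1-\hat w(u\ell/L))$ and its second derivative are $O(\ell^2/L^2)$. Hence $|k(y)|=O\big(\ell^2L^{-3}(1+|y|/L)^{-2}\big)$. By (F1) and (F4), the terms involving $k$ contribute $O(Q^2A_+\ell^2/L^3+n^{-9})$. Similarly, replacing $T_j$ by $T_j^0$ inside $w$ costs $O(Q^2A_+\Delta/\ell^2+n^{-9})$. What remains is $\Omega(A_-/\ell)$ by (F3) and (F5), and this dominates the errors.
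\end{proof}

\subsection{Breaking modular obstructions}

The \emph{random set of a frame} contains one vertex from each of its switches, chosen uniformly and independently.

\begin{lem}\label{lem:weyl}
Let $R$ be the random set of a $(J,N)$-frame, let $O$ be a set disjoint from the frame, and put $\varphi(\theta)=|\bE\chi(\theta e(O\cup R))|$.
\begin{enumerate}[(i)]
\item If $N=\Theta(n^{0.9})$, then $\varphi(\theta)\le n^{-10}$ unless $\nT{q\theta}\le n^{-1.3}$ for some $q\in[Q]$.
\item If $N=\Theta(n^{5\kappa})$, and $a/q$ is reduced with $q\le Q$ and $q\nmid12$, then $\varphi(a/q)\le\max\{2,q/4\}^{-J/32}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R_i$ be the part of $R$ from the $i$th list and let $R_i'$ be an independent copy. Three applications of Cauchy--Schwarz give
\[
\varphi(\theta)^8\le\bE\chi\big(\theta h(R_1-R_1',R_2-R_2',R_3-R_3')\big).
\]
Each $R_i-R_i'$ is a combination of switches with independent coefficients, equal to $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$. Since $|h(\bx,\by,\bz)|\le4$ for any switches, Lemma \ref{lem:halasz} gives $\varphi(\theta)^8\le\max_{t\in[4]}B(t\theta)^J$. Here
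\[
B(\theta)=\bE\chi(\theta\bar\xi_1\bar\xi_2\bar\xi_3)=\bE\cos(\pi\theta\bar\xi_1\bar\xi_2)^{2k},
\]
and each $\bar\xi_i$ is a sum of $k=\Theta(N)$ such coefficients.

(i) It suffices to show that $B(\theta)\le n^{-\kappa/2}$ unless $\nT{q\theta}\le n^{-1.3}$ for some $q\le n^\kappa$. By Dirichlet's theorem there is a reduced $a/q$ with $q\le n^{1.3}$ and $|q\theta-a|\le n^{-1.3}$, and we may assume $q>n^\kappa$. Let $\eta=k^{-1/2}\log n$. Up to a negligible error, $B(\theta)$ is at most the probability that $u=\bar\xi_1\bar\xi_2$ satisfies $|u|\le k\log^2n$ and $\nT{\theta u}\le\eta$. Any $q$ consecutive integers include $O(q\eta+1)$ solutions of the last inequality. The value $u=0$ has probability $O(k^{-1/2})$, and by the divisor bound every other value has probability at most $n^{o(1)}/k$. Thus $B(\theta)\le n^{o(1)}(\eta+1/q+q\eta/k)\le n^{-\kappa/2}$.

(ii) For $t\in[4]$, the fraction $ta/q$ has denominator $q'\ge\max\{2,q/4\}$. The $\bar\xi_i$ are uniform modulo $q'$ up to a negligible error. So, up to such an error, $B(ta/q)$ is the probability that $q'$ divides the product of two uniform residues. This probability is multiplicative in $q'$. For a prime power $q'=p^m$ it equals $p^{-m}(1+m(1-1/p))\le p^{-m}(2-1/p)^m\le p^{-m/3}$. Hence $B(ta/q)\le(q')^{-1/4}$.
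\end{proof}

Small moduli are a real obstruction. If $H$ consists of the triples which span an odd number of edges of some graph, then every set of even order has an even number of edges. To deal with this, let $J_0=6\cdot144\cdot24$, and let $S$ be the union of sets $S_1,\dots,S_{J_0}$ as in Lemma \ref{lem:modules}. From now on a \emph{class} is a class of twins over $S$; the number of classes is bounded by an absolute constant. A subset of $V\setminus S$ is \emph{divisible} if it meets every class in a multiple of $12$ vertices.

\begin{lem}\label{lem:residues}
There is a set $S_*\subset S$, and there are $2J_0$ disjoint switches in $S\setminus S_*$, with the following property. Let $\mathcal S$ be the family of sets consisting of $S_*$ and one vertex from each switch. Then for every divisible $O$, the numbers $e(O\cup S')$ with $S'\in\mathcal S$ cover all residues modulo $12$.
\end{lem}

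\begin{proof}
Take $\bx_i,\by_i$ and five further vertices in $S_i$ as in Lemma \ref{lem:local}(ii), and put $t_i\in\{0,\dots,5\}$ of the five into $S_*$. Let $v_j$ be any vertex of $S_j$, and set
\[
D_i=t_i+\sum_{j\ne i}(2+t_j)h(\bx_i,\by_i,v_j).
\]
If the $t_i$ are random, then $D_i\equiv1\pmod6$ with probability $1/6$. Fix them so that this holds for at least $J_0/6$ indices, which we call good.

The number of edges with two vertices in $S'$ and one in $O$ is a multiple of $12$. Whether a triple in $S'$ is an edge does not depend on a vertex which is alone in its $S_i$. So, modulo $12$, the count $e(O\cup S')$ is a sum of functions $f_i$, where $f_i$ depends only on the two choices made in $S_i$. The mixed difference of $f_i$ is $D_i$.

Changing the choice in $\bx_i$ changes $f_i$ by $d_i$ or by $d_i+D_i$, according to the choice in $\by_i$. Some $24$ good indices share the same residues $(d,D)$, and $D$ is a unit modulo $12$. Twelve of these indices supply all multiples of $d$ and the other twelve supply all multiples of $d+D$. Together these give every residue.
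\end{proof}

\subsection{Smoothing devices}

Lemma \ref{lem:weyl}(i) leaves the frequencies within $n^{-1.3}$ of a fraction with small denominator. We treat these with the following objects. A \emph{device} is a list of pairs of vertex sets, all the sets being disjoint and possibly empty. Its \emph{state} is the union of one set from each pair, chosen uniformly and independently. A \emph{trimming} deletes $O(1)$ vertices from each set. We say that a device \emph{covers} an interval $I$ \emph{against} a set $O$ disjoint from it if the state $D$ of every trimming satisfies
\[
|\bE\chi(\theta e(O\cup D))|\le n^{-10}\quad\text{whenever }\nT{q\theta}\in I\text{ for some }q\in[Q].
\]

The sets in our devices are chosen to have large sums for a whole subspace of weight functions at once.

\begin{lem}\label{lem:align}
Let $n^{0.9}\le N\le n$, let $|Z|=\Theta(N)$, and let $\mathcal E\subset\bR^Z$ be a subspace of dimension at most $\log^4n$. There is a random family of $O(n^{20\kappa})$ disjoint subsets of $Z$, called parts, with the following property. Suppose $\tau\in\mathcal E$ and $\sigma>0$ satisfy
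\begin{equation}\label{eq:tau}
\|\tau\|_\infty\le\sigma n^\kappa,\qquad\|\tau\|_2\ge\sigma N^{1/2}n^{-\kappa}.
\end{equation}
Then, except with negligible probability, for each power of two $r\le Nn^{-20\kappa}$ there are at least $n^{14\kappa}$ parts $P$ with $|P|\le r$ and $|\tau(P)|\ge r\sigma n^{-4\kappa}$. Here $\tau(P)=\sum_{v\in P}\tau(v)$.
\end{lem}

\begin{proof}
For $C\subset Z$, consider the functionals $\tau\mapsto\tau(A)$ on $\mathcal E$ with $A\subset C$. Choose $A_1,\dots,A_d$, where $d\le\log^4n$, whose functionals form a basis of the span with maximal volume. By Cramer's rule, all the others are combinations of these with coefficients in $[-1,1]$. Hence $\sum_{v\in C}|\tau(v)|\le2\sum_i|\tau(A_i)|$ for all $\tau\in\mathcal E$.

Let $r_0$ be the largest power of two not exceeding $Nn^{-20\kappa}$. Split $Z$ into blocks of size $r_0$, discarding a remainder. Independently in each block, choose uniformly at random a power of two $r\le r_0$, then a piece $C$ of a fixed partition of the block into $r$-sets, and then one of the sets $A_i$ for $C$ (or the empty set if $d=0$). This last set is the part.

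By \eqref{eq:tau} we have $\|\tau\|_1\ge\sigma Nn^{-3\kappa}$, and the remainder carries a vanishing proportion of this. For fixed $r$, the expected sum of $|\tau(P)|$ over the blocks which chose $r$ is therefore $\Omega(r\sigma n^{17\kappa}/\log^5n)$. Parts with $|\tau(P)|<r\sigma n^{-4\kappa}$ contribute $O(r\sigma n^{16\kappa})$, and each part contributes at most $r\sigma n^\kappa$. So the expected number of suitable parts exceeds $2n^{14\kappa}$, and Chernoff's bound applies.
\end{proof}

\begin{lem}\label{lem:device}
\begin{enumerate}[(i)]
\item If $n^{0.9}\le N\le n$, then the vertices of any $(J,N)$-frame support a device with $O(n^{20\kappa})$ sets which covers $[n^{20\kappa}N^{-2},n^{-1.3}]$ against every $O$ disjoint from it.
\item Let $\kappa=10^{-3}$ and suppose that $W\subset V$ has $\dist_K(h(W))\ge n^{2-4\zeta}$. Then there is a device on $O(n^{0.9})$ vertices, avoiding any given set of $O(n^{0.9})$ vertices, which covers $[n^{-2.3},n^{-1.7}]$ against every $O$ disjoint from it with $|O\triangle W|\le n^{0.97}$.
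\end{enumerate}
\end{lem}

\begin{proof}
We prove both parts together. Given a collection of disjoint switches, or of single vertices, give each member a random sign and a random label in $[\log^2n]$. Write the signed sum of the members labelled $i$ as $Y_i^+-Y_i^-$ with $Y_i^\pm$ disjoint sets. The pairs $(Y_i^+,Y_i^-)$ form a device, which we call a \emph{signed block}. Let $Y,Y'$ be two independent states, and condition on the superscripts chosen in them. Over the random signs and labels, $Y-Y'$ is a combination of the members with independent, identically distributed, symmetric coefficients in $\{0,\pm1\}$. Except with negligible probability, the superscripts are such that each coefficient is nonzero with probability in $[1/4,3/4]$.

In case (i), form signed blocks on the switches of the first two lists, with states $X$ and $Y$. Let $Z$ be the vertex set of the third list, and put
\[
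\tau(v)=h(X-X',Y-Y',v)\quad(v\in Z),\qquad\sigma=N.
\]

In case (ii), let $N=n^{0.9}$. By the Cauchy--Binet formula, the squares of the $K\times K$ minors of $h(W)$ sum to the $K$th elementary symmetric function of the $s_i(h(W))^2$. This is at least $\dist_K(h(W))^{2K}/K!$. The entries are at most $n$, so a proportion $\Omega(n^{-8\zeta K})$ of the $K\times K$ submatrices have least singular value $\Omega(n^{1-4\zeta K})$. By averaging, there are two lists of $N$ $K$-tuples of vertices, all disjoint and avoiding the given set, such that at least $n^{-\kappa/100}N^2$ of the $N^2$ corresponding submatrices have least singular value at least $n^{1-\kappa/100}$. Form a signed block on the vertices of the first list, with state $Y$. Let $Z$ be the vertex set of the second list, and put
\[
\tau(v)=h(W,Y-Y',v)\quad(v\in Z),\qquad\sigma=nN^{1/2}.
\]

\emph{The size of $\tau$.} By Hoeffding's inequality, except with negligible probability,
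\begin{equation}\label{eq:entries}
|h(u,Y-Y',v)|\le N^{1/2}\log n\quad\text{for all }u,v\in V,
\end{equation}
the same holds for $X-X'$ in case (i), and $\|\tau\|_\infty\le\sigma n^\kappa$. We claim that the second inequality of \eqref{eq:tau} fails with probability $O(n^{-50})$. Let $\theta_0=n^\kappa/\sigma N^{1/2}$. Attach independent standard Gaussians to the switches (or vertices) of the last list, and apply Lemma \ref{lem:halasz} to $\theta_0$ times the resulting random combination of values of $\tau$. Integrating out the Gaussians on both sides, we find that $\bE\exp(-4\pi^2\theta_0^2\|\tau\|_2^2)$ is at most
\[
\big(\bE\exp(-\theta_0^2k\bar\xi_1^2\bar\xi_2^2)\big)^J\ \text{ in case (i),}\qquad\bE\exp\big(-\theta_0^2kn^{2-\kappa/50}\|\bar\xi\|_2^2\big)\ \text{ in case (ii).}
\]
Here $\bar\xi_1,\bar\xi_2$ and the $K$ coordinates of $\bar\xi$ are independent sums of $k$ coefficients, with $k=\Theta(N)$ and $k=\Theta(Nn^{-\kappa/100})$ respectively. The first exponential is negligible unless some $|\bar\xi_i|\le N^{1/2}n^{-\kappa/4}$, which has probability $O(n^{-\kappa/4})$. The second is negligible unless $\|\bar\xi\|_2\le N^{1/2}n^{-\kappa/2}$, which has probability $O(n^{-\kappa K/3})$. As $J$ and $K$ are large, the claim follows.

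\emph{The device.} Given the signs and labels, $\tau$ lies in a fixed subspace of dimension at most $\log^4n$. Choose parts by Lemma \ref{lem:align}. By averaging, we can fix the signs, labels and parts so that \eqref{eq:tau}, \eqref{eq:entries} (also for $X-X'$) and the conclusion of that lemma hold with probability at least $1-n^{-45}$ over the states. The device consists of the signed blocks and the pairs $(\emptyset,P)$ for all parts $P$.

Let $\beta=\nT{q\theta}$ lie in the stated interval, and choose a power of two $r$ with $1/16<\beta r\sigma n^\kappa\le1/8$. Then $n^{0.1}\le r\le Nn^{-20\kappa}$. Fix states for which the above properties hold, and call the parts provided by Lemma \ref{lem:align} for this $r$ \emph{good}. If $P$ is good and $t$ is an integer with $\frac12|\tau(P)|\le|t|\le3|\tau(P)|$, then $n^{-5\kappa}/32\le\beta|t|\le3/8$. Hence $\nT{\theta t}\ge\beta|t|/q\ge n^{-6\kappa}/128$, and
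\begin{equation}\label{eq:cos}
|\cos(\pi\theta t)|\le\exp(-n^{-13\kappa}).
\end{equation}
Trimming the signed blocks changes each $\tau(v)$ by $O(N^{1/2}\log^3n)$ in case (i), by \eqref{eq:entries}, and by $O(n\log^2n)$ in case (ii). Trimming a part removes $O(1)$ terms from $\tau(P)$. So a trimming multiplies $\tau(P)$ by $1+o(1)$ for every good $P$, and it preserves \eqref{eq:entries} up to a factor $2$. From now on we use the trimmed sets.

\emph{Differencing.} In case (i), two applications of Cauchy--Schwarz give
\[
|\bE\chi(\theta e(O\cup D))|^4\le\bE\prod_P|\cos(\pi\theta\tau(P))|,
\]
which is $O(n^{-45})$ by \eqref{eq:cos}.

In case (ii), let $z_P\in\{0,1\}$ indicate whether $P$ is chosen. Let $f(z)$ be the edge count with state $Y$ minus the edge count with state $Y'$, a polynomial of degree at most two in $z$. By Cauchy--Schwarz,
\[
|\bE\chi(\theta e(O\cup D))|^4\le\bE_{Y,Y'}\bE_{z,z'}\chi\big(\theta(f(z)-f(z'))\big).
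\]
Raising $z_P$ from $0$ to $1$ changes $f$ by $h(W+a,Y-Y',P)$ for some $a$ with $\|a\|_1\le2n^{0.97}$. For good $P$ this is $(1+o(1))\tau(P)$, by \eqref{eq:entries}. Condition on the set $I$ of parts where $z$ and $z'$ differ, and on their common values elsewhere. Since $z_Pz_{P'}-(1-z_P)(1-z_{P'})$ is affine, $f(z)-f(z')$ is now an affine function of $(z_P)_{P\in I}$. The coefficient of a good $P$ is a sum of two increments as above, so it is an integer $(2+o(1))\tau(P)$. Except with negligible probability, $I$ contains a third of the good parts. So \eqref{eq:cos} again gives the bound $O(n^{-45})$.
\end{proof}

We now say how these pieces fit together. A \emph{scheme} consists of the following independent random sets, supported on pairwise disjoint sets of vertices:
\begin{itemize}
\item a uniformly random member $S'$ of the family $\mathcal S$ from Lemma \ref{lem:residues};
\item the random sets $R_0$ and $R_1$ of two $(J,N)$-frames, with $N=\Theta(n^{5\kappa})$ and $N=\Theta(n^{0.9})$ respectively, where $12\mid N$ and each frame lies within a single class;
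\item the state $D$ of one or two devices, trimmed so that all their sets are divisible;
\item a sequence of divisible sets $W_0,\dots,W_{j_*}$, possibly random.
\end{itemize}
We put $T_j=e(W_j\cup D\cup R_1\cup R_0\cup S')$, and define $T_j^0$ in the same way with $R_0$ and $S'$ replaced by fixed outcomes.

\begin{lem}\label{lem:scheme}
Every scheme satisfies (F3). It satisfies (F2) if each point of $[1/L,n^{-1.3}]$ lies in an interval covered by one of the devices against all outcomes of the remaining sets.
\end{lem}

\begin{proof}
The second statement follows from Lemma \ref{lem:weyl}(i) by conditioning. For the first, condition on $W_j$, $D$ and $R_1$. The fractions with $q\mid12$ contribute $12\,\bP(T_j\equiv x\bmod12)$ to the expectation of $\fS(T_j-x)$. This is at least $12\cdot4^{-J_0}$ by Lemma \ref{lem:residues}. By Lemma \ref{lem:weyl}(ii) the other fractions contribute at most $\sum_qq\max\{2,q/4\}^{-J/32}$ in absolute value, which is below $4^{-J_0}$ when $J$ is large.
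\end{proof}

In the next two subsections $H$ is $(\eps,\delta)$-balanced, $\delta$ and $\alpha$ are sufficiently small in terms of $\eps$, and $x$ is an integer with $\alpha n^3/2\le x\le\alpha n^3$.

\subsection{The high rank case}

\begin{lem}\label{lem:caseA}
If (A) holds then $x\in\Phi(H)$.
\end{lem}

\begin{proof}
Since $h(p,p,p)/6\ge e(H)/8$, there is $\lambda\in(0,1]$ with $\lambda^3h(p,p,p)/6=x+n^{2.95}$, and $\lambda=\Omega(1)$. Let $W$ contain each vertex $v$ independently with probability $\lambda p_v$. The variance of $e(W)$ is $O(n^5)$, and $\bE\|h(W-\lambda p)\|_F^2\le n^3$. So we may fix $W$ with
\[
e(W)=x+(1+o(1))n^{2.95},\qquad\dist_K(h(W))\ge n^{2-4\zeta}.
\]
By Lemmas \ref{lem:modules}, \ref{lem:frame} and \ref{lem:device} we can choose, on $O(n^{0.9})$ vertices in total, the set $S$, the two frames of a scheme, and both devices of Lemma \ref{lem:device}, with $N=n^{0.9}$. Trim the devices so that their sets are divisible. Remove all these vertices from $W$, together with $O(1)$ more, to obtain a divisible set $W^*$. We still have $e(W^*)=x+(1+o(1))n^{2.95}$.

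There are $\Omega(n)$ vertices of degree $\Omega(n^2)$ inside $W^*$. From them form $j_*=n^{0.96}$ disjoint batches, each consisting of $12$ vertices of one class. Let $W_j$ be $W^*$ without the last $j_*-j$ batches. This completes a scheme. The devices cover $[n^{-1.78},n^{-1.3}]$ and $[n^{-2.3},n^{-1.7}]$, so (F2) and (F3) hold with $L=n^{2.25}$.

In every outcome, $T_j^0$ increases with $j$ in steps of size $\Theta(n^2)$, from $x-\Omega(n^{2.96})$ to $x+\Omega(n^{2.95})$. So with $\ell=n^{2.2}$ we may take $A_+=O(n^{0.25})$ and $A_-=\Omega(n^{0.2})$. Trivially (F1) holds with $\Delta=O(n^{2+5\kappa})$. Lemma \ref{lem:fourier} now applies, as $Q^2((\ell/L)^3+\Delta/\ell)=O(n^{-0.14})$.
\end{proof}

\subsection{The quasirandom case}

Now suppose that (B) holds. All sets in this subsection lie in $V_1$. By (B3) we have $|g(A,A,A)|\le n^{3/2-\gamma}|A|^{3/2}$, so by (B1) every set of size at least $n^{1-\gamma/2}$ has density between $\eps/3$ and $1-\eps/3$. In particular, Lemmas \ref{lem:modules} and \ref{lem:frame} apply inside every set of size $\Omega(n^{1-\gamma/10})$.

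Here our devices only reach a scale slightly below $n^2$. To bridge the gaps we need a discrepancy estimate which respects the buckets. The order $n^2$ goes back to Erd\H{o}s and Spencer \cite{ESp}, and a logarithmic gain of this kind appears for graphs in \cite{EGPS}.

\begin{lem}\label{lem:disc}
There is $\eta=\eta(\eps)>0$ such that the following holds for every fixed integer $b\ge8$. Let $V'$ be a set of size $\Omega(n)$, divided into cells of equal size $s=\Omega(n^{1-\gamma/10})$, each contained in a bucket. Then there are disjoint sets $X^0,X^1,Y^0,Y^1,Z^0,Z^1\subset V'$ with
\[
h(X^1-X^0,Y^1-Y^0,Z^1-Z^0)\ge\eta\sqrt{\log b}\,(|V'|/b)^2.
\]
Moreover, $X^0$ and $X^1$ meet each cell in the same number of vertices, at most $s/b$, and likewise for $Y^0,Y^1$ and for $Z^0,Z^1$.
\end{lem}

\begin{proof}
In this proof, implicit constants in $\Omega_\eps$ do not depend on $b$. In each cell choose at random $\lfloor s/b\rfloor$ switches $\bx$ and $\lfloor s/b\rfloor$ switches $\by$, all disjoint. Let $N=(1+o(1))|V'|/b$ be the number of switches of each kind, and let $Z$ be the rest of $V'$, so that $|Z|\ge|V'|/2$.

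By (B1) we have $\eps/2\le|g|\le1$ everywhere. By (B3), averaging $g$ over cells in one coordinate gives a function with mean square $o(1)$. So after subtracting cell averages in the first two coordinates, $g$ still has mean square at least $\eps^2/4-o(1)$. The mean of $g(\bx,\by,v)^2$ is at least four times this, up to $o(1)$. We may therefore fix the switches so that
\[
\sum_{\bx,\by}\sum_{v\in Z}g(\bx,\by,v)^2\ge\eps^2N^2|Z|/2.
\]

Let $a=\sum\xi_\bx\bx$ and $a'=\sum\xi'_\by\by$ with independent uniform signs. Let $M$ be the matrix with entries $g(a,\by,v)$ and columns $M_v$, $v\in Z$. A sum of vectors with random signs satisfies $\bE\|\cdot\|_2^4\le3(\bE\|\cdot\|_2^2)^2$. By the Paley--Zygmund and Markov inequalities, with probability at least $1/30$ we have
\begin{equation}\label{eq:mass}
\|M\|_F^2\ge\eps^2N^2|Z|/4,\qquad\sum_v\|M_v\|_2^4\le10^5N^4|Z|.
\end{equation}
With probability $1-o(1)$ the following also hold. All entries of $M$ are at most $n^{1/2}\log n$ in absolute value. By (B2), $\bE_{\xi'}\sum_v|F(a,a',v)|=o(n^2)$. Finally $\|M\|_\op\le n^{3/2-\gamma}\log n$, by Theorem \ref{thm:cited}(i), because every unit vector $u$ satisfies
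\[
\sum_\bx\|g(\bx)u\|_2^2=\sum_\bx\|g(u)\bx\|_2^2\le2n^{3-2\gamma}.
\]
Fix $a$ with all these properties.

In each cell choose a maximal family of disjoint \emph{groups}, each of $b$ vertices of $Z$ whose columns are pairwise at distance at least $\eps N/10$. The ungrouped columns of a cell lie within $\eps N/10$ of fewer than $b$ vectors. So the submatrix of all ungrouped columns is within Frobenius distance $\eps N|Z|^{1/2}/10$ of a matrix of rank $O(n^{\gamma/10})$. Its squared Frobenius norm is thus at most
\[
O(n^{\gamma/10})\|M\|_\op^2+\eps^2N^2|Z|/100\le\eps^2N^2|Z|/50.
\]
By \eqref{eq:mass} and Cauchy--Schwarz, $\Omega_\eps(|Z|)$ columns are grouped, so there are $\Omega_\eps(N)$ groups.

Write $a=X^1-X^0$ and $a'=Y^1-Y^0$. From each group, put a vertex maximising $g(a,a',v)=\langle\xi',M_v\rangle$ into $Z^1$, and another vertex minimising it into $Z^0$. By Theorem \ref{thm:cited}(ii), each group contributes $\Omega_\eps(N\sqrt{\log b})$ to the expectation of $g(a,a',Z^1-Z^0)$. The expected contribution of $F$ is $o(n^2)$, so some choice of $\xi'$ works.
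\end{proof}

Next we show that most exchanges within a bucket have little effect. Let $\cA$ be a family of $O(n^c)$ sets. A vertex $u$ is \emph{$\cA$-heavy} if $|g(u,A,A')|>n^{2-\gamma/3}$ for some $A,A'\in\cA$. A vector $p\in[0,1]^{V_1}$ is \emph{$\cA$-admissible} if it is within $\ell^1$-distance $O(n^{1-c})$ of a combination of members of $\cA$ with coefficients in $[-1,1]$.

\begin{lem}\label{lem:light}
At most $n^{1-\gamma}$ vertices are $\cA$-heavy. If $u,u'$ lie in the same bucket and neither is $\cA$-heavy, then $|h(u-u',p,p)|=O(n^{2-c})$ for every $\cA$-admissible $p$.
\end{lem}

\begin{proof}
By (B3), $\sum_ug(u,A,A')^2\le n^{5-2\gamma}$. So each of the $O(n^{2c})$ pairs $A,A'$ makes at most $n^{1-4\gamma/3}$ vertices heavy. For the second statement, $F$ contributes at most $n^{2-c}$ by (B2), while $|g(u,p,p)|=O(n^{2c}n^{2-\gamma/3}+n^{2-c})=O(n^{2-c})$, and likewise for $u'$.
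\end{proof}

\begin{lem}\label{lem:caseB}
If (B) holds then $x\in\Phi(H)$.
\end{lem}

\begin{proof}
Let $\Lambda$ be large in terms of $\eps$, and let $\alpha$ be small in terms of $\eps$ and $\Lambda$. We build a scheme in four steps and then check the hypotheses of Lemma \ref{lem:fourier} with
\[
\ell=n^{2-c/10},\qquad L=n^{2-22\kappa}.
\]

\emph{Step 1: the device and the base set.} Take a device from Lemma \ref{lem:device}(i) with $N=n^{1-\kappa}$. It covers $[1/L,n^{-1.3}]$. Discard the buckets which have more than a tenth of their vertices in the device. Shrink the others to a common size $s=0.9n^{1-\gamma/10}$, avoiding the device. Their union $V_2$ has size at least $\delta_1n/2$.

Add vertices to a set $W$ from these buckets in cyclic order until $e(W)\ge x+n^{3-\kappa/2}$. Put $m=|W|$ and $\lambda=m/|V_2|$. Then $m=\Theta(n)$, and since $W$ has density at least $\eps/3$, we can make $\lambda$ as small as we like by decreasing $\alpha$. Split $W$ into halves $W'$ and $W''$, evenly in each bucket. There are $\Omega(n)$ vertices of degree at least $\eps m^2/50$ inside $W'$. Choose $n^{1-\kappa/4}$ of them and divide them into \emph{chunks} of size $n^{1-c}$. Let $\cA_1$ consist of $W$, the chunks and the sets of the device.

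\emph{Step 2: eight corners.} In each bucket choose a cell of $s/2$ vertices which are outside $W$ and not $\cA_1$-heavy. Lemma \ref{lem:disc} with $b=\lceil4/\lambda\rceil$ gives six sets, each with at most $\lambda s/8$ vertices per bucket, such that
\begin{equation}\label{eq:gain}
h(X^1-X^0,Y^1-Y^0,Z^1-Z^0)\ge\Lambda m^2.
\end{equation}
Choose disjoint sets $X^*,Y^*,Z^*\subset W''$, without $\cA_1$-heavy vertices, which meet each bucket in as many vertices as $X^0,Y^0,Z^0$ respectively. For $\omega\in\{0,1\}^3$, we can replace $X^*\cup Y^*\cup Z^*$ by $X^{\omega_1}\cup Y^{\omega_2}\cup Z^{\omega_3}$ using disjoint \emph{swaps}, each exchanging two vertices of one bucket. Let $\cA_2$ consist of $\cA_1$ and these nine sets. A swap is \emph{early} if it involves an $\cA_2$-heavy vertex, and \emph{late} otherwise. For each $\omega$ there are at most $n^{1-\gamma}$ early swaps.

\emph{Step 3: divisibility.} Choose $S$ and the frame for $R_0$ in a single bucket, among the unused vertices which are not $\cA_2$-heavy. Choose the frame for $R_1$ among the remaining unused vertices. Trim the device so that its sets are divisible. Delete a bounded number of vertices from each chunk and from the rest of $W$, so that these sets become divisible too. Split the chunks into batches of $12$ vertices of one class, and number the batches $1,\dots,j_*$, chunk by chunk.

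For each $\omega$, discard the swaps which involve a deleted vertex. Discard a bounded number more, so that the early swaps and the late swaps can each be grouped into \emph{moves}. A move consists of $12$ swaps whose outgoing vertices share a class and whose incoming vertices share a class. The number of discarded swaps is bounded by an absolute constant.

\emph{Step 4: the sets $W_j$.} Each $\omega$ defines two \emph{legs}. The early leg performs the early moves. The late leg starts with these already performed, and performs the late moves. Choose one of the $16$ legs uniformly at random. Choose $t\in[0,1]$ with density proportional to $1/(t+1/n)$, and perform each move of the leg independently with probability $t$. Let $W_j$ be the set obtained in this way from what remains of $W$, with the last $j_*-j$ batches removed.

This is a scheme, so (F2) and (F3) hold. In every outcome,
\begin{equation}\label{eq:steps}
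\eps m^2/5\le T_{j+1}^0-T_j^0\le\Gamma:=7m^2,
\end{equation}
so (F4) holds with $A_+=O(1)$.

\emph{Small effects.} Condition on everything except the random moves, and let $p$ be the expected indicator vector of the set counted by $T_j^0$. This vector is $\cA_2$-admissible, and on an early leg it is $\cA_1$-admissible. So Lemma \ref{lem:light} applies to every swap of the current leg, and to every switch of $\mathcal S$ or of the frame for $R_0$. The effect of such a switch on the edge count has mean $O(n^{2-c})$. By Azuma's inequality it is within $n^{3/2}\log n$ of its mean, except with negligible probability. Changing the other switches alters this effect by $O(n^{1+5\kappa})$. Thus (F1) holds with $\Delta=O(n^{2-c+5\kappa})$.

Under the same conditioning, $T_j^0$ is a multilinear cubic polynomial in the indicators $\xi_a$ of the moves. Expanding about $\xi_a=t$, write
\[
T_j^0=\mu_j(t)+\sum_a\partial_a\,(\xi_a-t)+\mathrm{Rem},\qquad\sigma_j(t)^2=t(1-t)\sum_a\partial_a^2.
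\]
Here $\mu_j$ and $\sigma_j^2$ are polynomials in $t$ of degrees at most $3$ and $6$. Identifying a move with its net change of vertices, we have $\partial_a=\frac12h(a,p,p)+O(n)=O(n^{2-c})$. The quadratic coefficients are $h(a,a',p)+O(1)$, and their squares sum to $O(n^{4-2c})$ by (B2) and (B3). The cubic coefficients are bounded. Hence
\begin{equation}\label{eq:rem}
\bE\,\mathrm{Rem}^2=O(n^{4-2c}),\qquad|\mu_j'|=O(n^{3-c}),\qquad|\sigma_{j+1}-\sigma_j|=O(n^{3/2}).
\end{equation}

\emph{Choosing a leg.} To prove (F5), fix any outcomes of $D$ and $R_1$. At the start and end of every leg we have $T_0^0<x<T_{j_*}^0$. Indeed, $e(W)-x=(1+o(1))n^{3-\kappa/2}$, the batches are worth $\Omega(n^{3-\kappa/4})$ edges, and all other changes amount to $O(n^{3-\kappa})$. So each leg has a \emph{crossing index} $j$, with $\mu_j(0)\le x<\mu_{j+1}(0)$. We claim that on some leg
\begin{equation}\label{eq:leg}
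|\mu_j(1)-\mu_j(0)|\ge2\Gamma\quad\text{at its crossing index }j.
\end{equation}
The early legs share their starting point, and hence their crossing index $j$. The alternating sum over $\omega$ of the values of $T_j^0$ at the ends of the late legs equals the left side of \eqref{eq:gain}, up to an absolute constant times $m^2$. So for some $\omega$ the two legs together change $T_j^0$ by at least $\Lambda m^2/10$. Suppose \eqref{eq:leg} fails for the early leg. By \eqref{eq:steps}, the crossing index of the late leg is then within $200/\eps$ of $j$. Passing to that index alters the change along the late leg by at most $200\Gamma/\eps$. As $\Lambda$ is large, \eqref{eq:leg} holds for the late leg.

\emph{Choosing $t$.} Fix a leg and an index $j$ as in \eqref{eq:leg}. Let $t_0$ be the least $t$ with $\max\{|\mu_j(t)-\mu_j(0)|,\sigma_j(t)\}=2\Gamma$. Since $\partial_a=O(n^{2-c})$, we have $t_0\ge1/n$. On $[0,t_0]$ we have $|\mu_i-x|\le4\Gamma$ and $\sigma_i\le3\Gamma$ for $i\in\{j,j+1\}$. We use the Markov brothers' inequality: a polynomial of degree $d$ bounded by $B$ on $[0,t_0]$ has derivative at most $2d^2B/t_0$ there.

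If $\sigma_j(t_0)=2\Gamma$, take $i=j$. Then $\sigma_i\ge\Gamma$ on an interval of length $\Omega(t_0)$. Otherwise $\mu_j(t_0)=\mu_j(0)\pm2\Gamma$, and we take $i=j$ for the plus sign and $i=j+1$ for the minus sign. By \eqref{eq:steps}, $\mu_i$ takes the value $x$ on $[0,t_0]$, so $|\mu_i-x|\le\ell/4$ on an interval of length $\Omega(t_0\ell/n^2)$. In both cases we get an interval $I\subset[0,t_0]$ with $\bP(t\in I)=\Omega(n^{-c/10}/\log n)$, on which
\[
|\mu_i-x|\le\max\{4\sigma_i,\ell/4\},\qquad\sigma_i=O(n^2).
\]

Let $t\in I$. If $\sigma_i\le\ell/20$, then by Chebyshev's inequality $\mu_i+\sum_a\partial_a(\xi_a-t)$ is within $\ell/2$ of $x$ with probability at least $1/2$. Otherwise $|\mu_i-x|\le5\sigma_i$, and by the Berry--Esseen theorem this probability is at least
\[
\Omega(\ell/\sigma_i)-O(n^{2-c}/\sigma_i)=\Omega(n^{-c/10}).
\]
By \eqref{eq:rem}, $\bP(|\mathrm{Rem}|>\ell/2)=O(n^{-9c/5})$. Averaging over $t$, the leg, $D$ and $R_1$, we obtain (F5) with $A_-=\Omega(n^{-c/5}/\log n)$.

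Finally, since $\kappa=c/1000$, we have $Q^2((\ell/L)^3+\Delta/\ell)=O(n^{-0.23c})=o(A_-/A_+)$. Lemma \ref{lem:fourier} gives $x\in\Phi(H)$.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemmas \ref{lem:dichotomy}, \ref{lem:caseA} and \ref{lem:caseB} with $\eps/2$ in place of $\eps$. They give $\delta,\alpha>0$ such that, for large $q$, every $(\eps/2,2\delta)$-balanced $3$-graph on $q$ vertices has induced subgraphs of all sizes in $[\alpha q^3/2,\alpha q^3]$. Given $x_0\le x\le\alpha n^3$ with $x_0$ large, let $q=\lceil(x/\alpha)^{1/3}\rceil\le n$. By Lemma \ref{lem:sample}, $H$ has such an induced subgraph on $q$ vertices, so $x\in\Phi(H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ramsey}]
By decreasing $\alpha$ we may assume that $n$ is large. Lemma \ref{lem:ramsey} and Theorem \ref{thm:main} give all sizes from $x_0=x_0(C)$ to $\alpha n^3$. Conlon, Fox and Sudakov \cite[Theorem 1.1]{CFS} proved that for every $3$-graph $H_0$ there is $\eta>0$ such that every large $3$-graph with no induced copy of $H_0$ has a complete or empty tripartite subgraph with parts of order $(\log n)^{1/2+\eta}$. Hence $H$ contains an induced matching with $x_0$ edges, which supplies the remaining sizes.
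\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangles}]
Again we may assume that $n$ is large. By the Erd\H{o}s--Szemer\'edi theorem \cite{ESz} there is $\eps'=\eps'(C)>0$ such that every set of at least $\sqrt n$ vertices has edge density in $[\eps',1-\eps']$. Let $U$ have size $\Omega(n)$. At most a $(1-\eps')$-proportion of its triples are triangles. At least $\eps'|U|/3$ of its vertices have at least $\eps'|U|/3$ neighbours in $U$, and each such neighbourhood has density at least $\eps'$. So the $3$-graph of triangles is $(\eps,\delta)$-balanced for some $\eps=\eps(C)$ and every fixed $\delta$, and Theorem \ref{thm:main} applies. Every fixed graph is an induced subgraph of all large $C$-Ramsey graphs \cite{PR}, so $x_0$ disjoint triangles supply the remaining values.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
By Hoeffding's inequality and a union bound, with high probability every $m$-set $U$ in $H_k$ satisfies
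\[
\Big|e(U)-\frac12\binom mk\Big|\le t_m:=\Big(\frac12\binom mk\Big(\log\binom nm+2\log n\Big)\Big)^{1/2}.
\]
As $t_m=O(n^{(k+1)/2})$, this gives (i). For $k=3$ and $m=\lceil0.96n\rceil$ we have $\log\binom nm\le0.168n$, so $t_m,t_{m+1}\le0.121m^2$. The two corresponding means differ by $(1+o(1))m^2/4$. By monotonicity, the integer nearest to their midpoint is not in $\Phi(H_3)$. It equals $(0.96^3+o(1))e(H_3)$, which gives (ii).

For (iii), let $H$ consist of the transitive triples of a random tournament. By Azuma's inequality, with high probability all sets of size at least $\delta n$ have density $3/4+o(1)$. Five vertices span at most $10$ edges. A tournament on six vertices has at most $8$ cyclic triples, so six or more vertices span at least $12$ edges.
\end{proof}

\section{Concluding remarks}

We have shown that the Erd\H{o}s--McKay phenomenon holds for $3$-graphs and fails in all higher uniformities. For $k\ge4$ it remains to determine how small $\Phi(H)$ can be when $H$ has no complete or empty $k$-partite subgraph with parts of order $C(\log n)^{1/(k-1)}$. We expect that the bound in Proposition \ref{prop:sharp}(i) gives the right order, so that $|\Phi(H)|=\Omega_C(n^{(k+3)/2})$.

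One could instead assume only that a $3$-graph $H$ has no clique or independent set of order $C\sqrt{\log n}$. Our results do not cover this hypothesis, and it should not imply Theorem \ref{thm:ramsey} as stated. Indeed, Erd\H{o}s, Hajnal and Rado \cite{EHR} conjectured that there are $3$-graphs whose homogeneous sets all have order $O(\log\log n)$, and disjoint unions of many copies of these would satisfy the hypothesis with only $o(n^3)$ edges. It would be interesting to know whether every such $H$ has induced subgraphs of all sizes up to $\Omega_C(e(H))$.

\end{document}
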